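\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\Sem}{\mathbf{Sem}}
\newcommand{\VDist}{\mathbf{VDist}}
\newcommand{\de}{\delta}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\title{Finite V-distances can be chosen functorially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every join-semilattice $S$ with zero we assign, functorially in embeddings, a surjective $S$-valued V-distance which is finite when $S$ is finite and of type $2$ when $S$ is distributive. This solves a problem of R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung. We also exhibit a finite lattice with no representation of type $3$ on a finite set.
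\end{abstract}

\section{Introduction}

The representation of lattices by equivalence relations goes back to Whitman \cite{Whitman1946}, who embedded every lattice into a partition lattice. His theorem has two classical refinements. J\'onsson \cite{Jonsson1953} showed that the embedding can be taken of \emph{type $3$}, which means that joins are given by $\alpha\vee\beta=\alpha\circ\beta\circ\alpha\circ\beta$; for a modular lattice it can be taken of \emph{type $2$}, with $\alpha\vee\beta=\alpha\circ\beta\circ\alpha$. Pudl\'ak--T\r{u}ma \cite{Pudlak1980} showed that a finite lattice can be represented on a finite set.

R\r{u}\v{z}i\v{c}ka--T\r{u}ma--Wehrung \cite{Ruzicka2007} developed J\'onsson's method into a theory of semilattice-valued \emph{V-distances} (see Definition \ref{V-def}). In this language, representations can be compared along maps that preserve joins but not meets. Such maps are central to congruence representation problems, since every distributive semilattice is a directed union of finite distributive subsemilattices \cite{Pudlak1985}. It is proved in \cite{Ruzicka2007} that some distributive semilattice is not the range of any V-distance of type $1$, whereas surjective V-distances of type $2$ can be assigned to all distributive semilattices functorially \cite[Theorem 7.1]{Ruzicka2007}. That theorem does not control the size of the underlying sets, and its authors posed the following problem (see \cite[Section 8, Problem 2]{Ruzicka2007}):

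\begin{ques} \label{question}
Is there an assignment, functorial with respect to $(\vee,0)$-embeddings, of a surjective V-distance $X_S\times X_S\to S$ of type $2$ with $X_S$ finite to each finite distributive semilattice $S$?
\end{ques}

A single finite distributive lattice has a finite representation even of type $1$, so the difficulty lies in treating all embeddings at once. Apart from \cite{Ruzicka2007}, the closest result known to us is Wehrung's representation by posets \cite{Wehrung2008}, which is functorial on lattice-indexed diagrams of finite distributive $(\vee,0,1)$-semilattices and does not prescribe a type. We answer Question \ref{question} positively, and at the same time make the Pudl\'ak--T\r{u}ma theorem functorial (see Theorem \ref{main}):
\begin{itemize}
\item There is a functor sending every semilattice $S$ to a surjective V-distance $X_S\times X_S\to S$, such that $X_S$ is finite if $S$ is finite and the distance is of type $2$ if $S$ is distributive.
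\end{itemize}
For general lattices, finiteness cannot be combined with J\'onsson's bound, even if functoriality is given up (see Theorem \ref{no-type-3}):
\begin{itemize}
\item There is a finite lattice that has no representation of type $3$ on a finite set.
\end{itemize}

Our construction glues the spaces already assigned to the proper subsemilattices of $S$, and then enlarges the result in a way that allows further gluing. It adapts three familiar tools: gated subsets of metric spaces \cite{Dress1987}, formal balls \cite{Edalat1998,Weihrauch1981}, and the induction over latching objects used for diagrams in model categories \cite[Section 5.1]{Hovey1999}.

\section{Semilattice-valued distances}

By a \emph{semilattice} we mean a join-semilattice with a least element $0$. Subsemilattices contain $0$, and an \emph{embedding} is an injective map preserving $\vee$ and $0$. A finite semilattice is a lattice, but embeddings need not preserve its meets. We write $\Fin(S)$ for the set of finite subsemilattices of $S$; it is directed under inclusion.

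A semilattice is \emph{distributive} if $c\leq a\vee b$ implies $c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$. A finite semilattice is distributive exactly when it is a distributive lattice.

\begin{prop} \label{directed-union} (See \cite[Fact 4, p.~100]{Pudlak1985}.)
Every finite subset of a distributive semilattice is contained in a finite distributive subsemilattice.
\end{prop}

Let $S$ be a semilattice. An \emph{$S$-space} is a non-empty set $X$ with a \emph{distance}, that is, a map $\de\colon X\times X\to S$ such that
\[\de(x,x)=0,\quad\de(x,y)=\de(y,x)\quad\text{and}\quad\de(x,z)\leq\de(x,y)\vee\de(y,z)\]
for all $x,y,z\in X$. It is \emph{surjective} if the map $\de$ is, and \emph{separated} if $\de(x,y)=0$ implies $x=y$. A non-empty subset of $X$ with the restricted distance is a \emph{subspace}.

\begin{defn} \label{V-def} (See \cite{Ruzicka2007}.)
We call $\de$ a \emph{V-distance}, and $X$ a \emph{V-space}, if whenever $\de(x,y)\leq a\vee b$ there is a sequence
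\[x=z_0,\ z_1,\ \dots,\ z_{n+1}=y\]
with $\de(z_i,z_{i+1})\leq a$ for even $i$ and $\de(z_i,z_{i+1})\leq b$ for odd $i$. If one value of $n$ works for all $x,y,a,b$, then $\de$ and $X$ are \emph{of type $n$}.
\end{defn}

Since terms may be repeated, $X$ is a V-space as soon as one can always find a sequence each of whose steps has distance below $a$ or below $b$.

Write $\Eq(X)$ for the lattice of equivalence relations on $X$. A \emph{representation of type $n$} of a lattice $L$ is a lattice embedding $\theta\colon L\to\Eq(X)$ such that $\theta(a\vee b)$ is always the alternating composite $\theta(a)\circ\theta(b)\circ\cdots$ with $n+1$ factors. If $L$ is finite and $\de$ is a surjective $L$-valued V-distance on $X$, then
\begin{equation} \label{theta-def}
\theta(a)=\{(x,y)\mid\de(x,y)\leq a\}
\end{equation}
is a lattice embedding: it clearly preserves meets, it preserves joins by Definition \ref{V-def}, and it is injective because $\de$ is surjective. It is of type $n$ exactly when $\de$ is.

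The \emph{product} of finitely many $S$-spaces is their cartesian product, in which the distance is the join of the distances in all coordinates.

\begin{lem} \label{product}
A finite product of V-spaces is a V-space. If all factors are of type $2$, then so is the product.
\end{lem}

\begin{proof}
If $\de(x,y)\leq a\vee b$ in the product, then the same inequality holds in each coordinate. For the first claim, move from $x$ to $y$ one coordinate at a time. For the second, choose the two intermediate points coordinatewise.
\end{proof}

\begin{prop} \label{PT} (See \cite{Pudlak1980}.)
Every finite lattice admits a lattice embedding into $\Eq(A)$ for some non-empty finite set $A$.
\end{prop}

\begin{lem} \label{pair}
Let $T$ be a finite semilattice and $c\in T$. Then some finite $T$-valued V-space contains points at distance $c$.
\end{lem}

\begin{proof}
Take a lattice embedding $\theta\colon T\to\Eq(A)$ as in Proposition \ref{PT}, and let $1$ be the top of $T$. For $(x,y)\in\theta(1)$ there is a least $a\in T$ with $(x,y)\in\theta(a)$, because $\theta$ preserves meets; call it $\de(x,y)$. Since $\theta$ preserves joins, $\de$ makes every $\theta(1)$-class a V-space.

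List the pairs in $\theta(c)$ as $(x_1,y_1),\dots,(x_m,y_m)$, and put $c'=\bigvee_i\de(x_i,y_i)$. Then $c'\leq c$ and $\theta(c)\subseteq\theta(c')$, so $c'=c$. Let $A_i$ be the $\theta(1)$-class of $x_i$. By Lemma \ref{product}, $\prod_iA_i$ is a V-space, and its points $(x_i)_i$ and $(y_i)_i$ are at distance $c$.
\end{proof}

Let $\CA$ be a family of subspaces of $X$. We say that $X$, or its distance, is \emph{generated} by $\CA$ if any $x,y\in X$ are linked by a sequence $x=z_0,\dots,z_k=y$ ($k\geq0$) such that, for each $i<k$, the points $z_i,z_{i+1}$ lie in a common member of $\CA$ and
\begin{equation} \label{generated}
\de(z_i,z_{i+1})\leq\de(x,y).
\end{equation}
By concatenating sequences, a member of $\CA$ may be replaced by any family that generates it.

\begin{lem} \label{generated-lemma}
\begin{enumerate}[label={\rm(\arabic*)}]
\item \label{gen-unique} Two distances on $X$ that are generated by $\CA$ and agree on each member of $\CA$ are equal.
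\item \label{gen-V} A space generated by V-spaces is a V-space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\de,\de'$ be the two distances. A sequence satisfying \eqref{generated} for $\de$ gives
\[\de'(x,y)\leq\bigvee_i\de'(z_i,z_{i+1})=\bigvee_i\de(z_i,z_{i+1})\leq\de(x,y),\]
and the roles of $\de$ and $\de'$ can be exchanged.

(2) If $\de(x,y)\leq a\vee b$, then $\de(z_i,z_{i+1})\leq a\vee b$ by \eqref{generated}. Apply Definition \ref{V-def} to each pair $z_i,z_{i+1}$ inside a member of the family, and concatenate.
\end{proof}

\section{Gated subspaces and their amalgams}

Spaces over a fixed finite distributive lattice can be amalgamated by a shortest path formula, which involves meets (cf. \cite{Jawhari1986}). The result is not stable under embeddings of semilattices:

\begin{exmp}
Let $Y=\{y,y'\}$ with $\de(y,y')=a\vee b$. Extend $Y$ once by a point $x$ and once by a point $z$, each at distance $a$ from $y$ and at distance $b$ from $y'$. In a common extension, the possible values of $\de(x,z)$ are exactly the common lower bounds of $a$ and $b$. The largest one may increase when the semilattice is enlarged.
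\end{exmp}

The following analogue of the gated sets of \cite{Dress1987} removes this dependence on meets.

\begin{defn}
Let $Y$ be a subspace of an $S$-space $X$. A \emph{gate} of $x\in X$ in $Y$ is a point $g\in Y$ with $\de(x,g)\leq\de(x,y)$ for all $y\in Y$. The subspace $Y$ is \emph{gated} in $X$ if every point of $X$ has a gate in $Y$.
\end{defn}

If $g$ is a gate of $x$, then
\begin{equation} \label{gate}
\de(x,y)=\de(x,g)\vee\de(g,y)
\end{equation}
for all $y\in Y$. Indeed, $\de(g,y)\leq\de(g,x)\vee\de(x,y)=\de(x,y)$ gives one inequality, and the other is the triangle inequality. Singletons are gated. By \eqref{gate}, a gate of a gate is a gate; hence, if $Y$ is gated in $X$ and $X$ is gated in $X'$, then $Y$ is gated in $X'$.

Being gated and being generated are expressed by inequalities between distances. Therefore, neither property changes when $S$ is embedded into a larger semilattice.

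\begin{lem} \label{amalgam}
Let $X$ and $Z$ be $S$-spaces whose distances agree on $Y=X\cap Z$, and suppose that $Y$ is a gated subspace of $X$. Then $X\cup Z$ has a distance that extends both and is generated by $\{X,Z\}$. Moreover, $Z$ is gated in $X\cup Z$.
\end{lem}

\begin{proof}
Choose a gate $gx\in Y$ for each $x\in X$, with $gy=y$ for $y\in Y$, and put $r(x)=\de(x,gx)$. For $x\in X$ and $z\in Z$, define
\begin{equation} \label{amalgam-def}
\de(x,z)=\de(z,x)=r(x)\vee\de(gx,z).
\end{equation}
This agrees with the given distances when $x\in Y$, and also when $z\in Y$ by \eqref{gate}.

Consider a triangle with vertices $x\in X$ and $z,z'\in Z$. The triangle inequalities for $gx,z,z'$ in $Z$ give
\[\de(x,z)\leq\de(x,z')\vee\de(z',z)\quad\text{and}\quad\de(z,z')\leq\de(z,x)\vee\de(x,z').\]
For a triangle with vertices $x,x'\in X$ and $z\in Z$, we have
\[\de(x,x')\leq r(x)\vee\de(gx,gx')\vee r(x')\leq\de(x,z)\vee\de(z,x')\]
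and
\begin{align*}
\de(x,z)&\leq r(x)\vee\de(gx,gx')\vee\de(gx',z)&&(\text{in }Z)\\
&=\de(x,gx')\vee\de(gx',z)&&(\text{by \eqref{gate}})\\
&\leq\de(x,x')\vee r(x')\vee\de(gx',z)&&(\text{in }X)\\
&=\de(x,x')\vee\de(x',z).
\end{align*}
So $\de$ is a distance. By \eqref{amalgam-def}, the sequence $x,gx,z$ satisfies \eqref{generated}, and $gx$ is a gate of $x$ in $Z$.
\end{proof}

We call this space the \emph{amalgam} of $X$ and $Z$ over $Y$. Next we amalgamate along a whole poset.

Let $P$ be a poset with a least element $\bot$ in which every principal lower set is finite. Let $(N_p)_{p\in P}$ be pairwise disjoint sets with $N_\bot\neq\varnothing$. For $p\in P$ and a non-empty lower set $D\subseteq P$, put
\[W_p=\bigcup_{q\leq p}N_q,\qquad Y_p=\bigcup_{q<p}N_q,\qquad W_D=\bigcup_{q\in D}N_q.\]
Suppose that each $W_p$ carries an $S$-valued distance $\de_p$. A distance on $W_D$ is \emph{$D$-free} if it extends $\de_p$ for every $p\in D$ and is generated by $\{W_p\mid p\in D\}$.

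\begin{prop} \label{gluing}
Assume that, for each $p\neq\bot$,
\begin{enumerate}[label={\rm(G\arabic*)}]
\item \label{G1} the restriction of $\de_p$ to $Y_p$ is $\{q\mid q<p\}$-free, and
\item \label{G2} $Y_p$ is gated in $(W_p,\de_p)$.
\end{enumerate}
Then for every non-empty lower set $D$ there is a unique $D$-free distance $\de_D$, and $\de_D$ extends $\de_C$ for every non-empty lower set $C\subseteq D$.
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{generated-lemma}\ref{gen-unique}. For finite $D$ we prove the other two assertions together, by induction on $|D|$. If $D=\{\bot\}$, take $\de_D=\de_\bot$.

Otherwise, let $p$ be any maximal element of $D$, and put $D'=D\setminus\{p\}$. This is a non-empty lower set containing $\{q\mid q<p\}$, and $W_p\cap W_{D'}=Y_p$. By the induction hypothesis, the restriction of $\de_{D'}$ to $Y_p$ is $\{q\mid q<p\}$-free. By \ref{G1} and uniqueness, $\de_{D'}$ and $\de_p$ therefore agree on $Y_p$. By \ref{G2}, we may form the amalgam of $W_p$ and $W_{D'}$ over $Y_p$. Its distance $\de_D$ is $D$-free and extends $\de_{D'}$.

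By uniqueness, $\de_D$ does not depend on the choice of $p$. A proper lower subset $C$ of $D$ omits some maximal element $p$ of $D$. Hence $\de_D$ extends $\de_{D\setminus\{p\}}$, which extends $\de_C$ by the induction hypothesis.

Finally, an arbitrary $D$ is the directed union of its finite non-empty lower subsets $C$. The distances $\de_C$ are compatible, and their union has the required properties.
\end{proof}

\section{Finite gated extensions}

In this section $T$ is a finite semilattice and $(Y,\de)$ is a finite $T$-space. We embed $Y$ as a gated subspace into a finite V-space.

If $T$ is distributive, a single step suffices. The new points are \emph{formal balls} \cite{Edalat1998,Weihrauch1981}, that is, pairs consisting of a centre and a radius.

\begin{prop} \label{balls}
If $T$ is distributive, then $Y\times T$ carries a V-distance of type $2$ in which $Y$, identified with $Y\times\{0\}$, is a gated subspace.
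\end{prop}

\begin{proof}
Given $(x,a),(y,b)\in Y\times T$, consider the elements $e\in T$ satisfying $\de(x,y)\leq a\vee e=b\vee e$. They form a non-empty upper set, which is closed under binary meets because $T$ is distributive. Let $\beta((x,a),(y,b))$ be its least element, so that
\begin{equation} \label{beta-def}
\beta((x,a),(y,b))\leq e\iff\de(x,y)\leq a\vee e=b\vee e.
\end{equation}

The map $\beta$ is symmetric and vanishes on the diagonal. If $e$ is above both $\beta((x,a),(y,b))$ and $\beta((y,b),(z,c))$, then $a\vee e=b\vee e=c\vee e$, and this element is above $\de(x,y)\vee\de(y,z)\geq\de(x,z)$. Thus $\beta((x,a),(z,c))\leq e$, and $\beta$ is a distance.

Taking $b=0$ in \eqref{beta-def} gives
\[\beta((x,a),(y,0))=a\vee\de(x,y).\]
Hence $y\mapsto(y,0)$ preserves distances, and $(x,0)$ is a gate of $(x,a)$.

Now suppose that $\beta((x,a),(y,b))\leq c\vee d$, that is, $\de(x,y)\leq a\vee c\vee d=b\vee c\vee d$. By \eqref{beta-def}, the three steps of the sequence
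\[(x,a),\quad(x,a\vee c),\quad(y,b\vee c),\quad(y,b)\]
have distances below $c$, $d$ and $c$, respectively. So $\beta$ is of type $2$.
\end{proof}

For general $T$ we attach an auxiliary space to each pair of points, as in the constructions of \cite{Jonsson1953,Pudlak1976}. We use two copies of it, in order to obtain gates.

\begin{prop} \label{general-extension}
For every finite semilattice $T$, the space $Y$ is a gated subspace of a finite $T$-valued V-space.
\end{prop}

\begin{proof}
Let $\{x,y\}\subseteq Y$ with $c=\de(x,y)\neq0$. By Lemma \ref{pair}, there is a finite V-space $Z$ with points $p,q$ at distance $c$. Take two copies $Z',Z''$ of $Z$ having only $q$ in common, and let $G_{xy}$ be their amalgam over $\{q\}$. The two copies $p',p''$ of $p$ are at distance $c$. For $z\in Z'$ we have
\[\de(z,p'')=\de(z,q)\vee c\geq\de(z,p'),\]
and symmetrically for $z\in Z''$. So $\{p',p''\}$ is gated in $G_{xy}$. Rename $p',p''$ as $x,y$.

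Starting from $Y$, and treating the pairs $\{x,y\}$ one after another, amalgamate $G_{xy}$ with the space built so far over $\{x,y\}$; all other points of $G_{xy}$ are taken to be new. By Lemma \ref{amalgam}, this produces a finite space $X$ in which $Y$ is gated, and which is generated by $Y$ together with all the copies $Z',Z''$.

If $x,y\in Y$ and $\de(x,y)=c\neq0$, then the two steps of the sequence $x,q,y$ in $G_{xy}$ lie in $Z'$ and $Z''$ and have distance $c$. If $\de(x,y)=0$, then $\{x,y\}$ is itself a V-space. Hence $X$ is generated by V-spaces, and Lemma \ref{generated-lemma}\ref{gen-V} applies.
\end{proof}

Call a finite $T$-space $X$ an \emph{adequate extension} of $Y$ if
\begin{itemize}
\item $Y$ is a gated subspace of $X$,
\item $X$ is a surjective V-space, and
\item $X$ is of type $2$ in the case that $T$ is distributive.
\end{itemize}
An \emph{isomorphism} $(h,\phi)\colon(T,Y)\to(T',Y')$ consists of a semilattice isomorphism $h\colon T\to T'$ and a bijection $\phi\colon Y\to Y'$ with $\de(\phi x,\phi y)=h\de(x,y)$ for all $x,y\in Y$. Since automorphisms are among the embeddings in Question \ref{question}, we need extensions that involve no arbitrary choices.

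\begin{prop} \label{canonical}
One can assign to each pair $(T,Y)$ an adequate extension $E(T,Y)$ of $Y$, and to each isomorphism $(h,\phi)\colon(T,Y)\to(T',Y')$ a bijection
\[E(h,\phi)\colon E(T,Y)\to E(T',Y')\]
extending $\phi$, such that $(h,E(h,\phi))$ is an isomorphism and $E$ preserves identities and composition.
\end{prop}

\begin{proof}
First, adequate extensions exist. Fix $y_0\in Y$, and for each $c\in T$ amalgamate over $\{y_0\}$ a two-point space whose points are at distance $c$. The result is a finite surjective space in which $Y$ is gated. Apply Proposition \ref{balls} to it if $T$ is distributive, and Proposition \ref{general-extension} otherwise.

Second, let $k\geq0$ be least such that some distance makes $Y^+=Y\sqcup\{1,\dots,k\}$ an adequate extension of $Y$. Let $\CD$ be the finite non-empty set of all such distances, and put
\[E(T,Y)=\prod_{d\in\CD}(Y^+,d).\]
Identify $y\in Y$ with the constant family with value $y$; this preserves distances. The product is surjective, as one sees by varying a single coordinate. By Lemma \ref{product} it is a V-space, of type $2$ if $T$ is distributive.

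To see that $Y$ is gated, let $u=(u_d)_{d\in\CD}$, and let $g_d\in Y$ be a gate of $u_d$ with respect to $d$. By \eqref{gate},
\begin{equation} \label{product-gate}
\de(u,y)=\bigvee_{d\in\CD}d(u_d,g_d)\vee\bigvee_{d\in\CD}\de(g_d,y)
\end{equation}
for all $y\in Y$. Fix $d_0\in\CD$. For all $d\in\CD$ and $y\in Y$ we have
\[\de(g_d,g_{d_0})\leq\de(g_d,y)\vee\de(g_{d_0},y)\leq\de(u,y).\]
Thus \eqref{product-gate} gives $\de(u,g_{d_0})\leq\de(u,y)$, and $g_{d_0}$ is a gate of $u$.

Third, let $(h,\phi)$ be an isomorphism. The number $k$ is the same for $(T,Y)$ and $(T',Y')$. Extend $\phi$ to $\phi^+$ by the identity on $\{1,\dots,k\}$. The rule $d'(\phi^+s,\phi^+t)=h\,d(s,t)$ defines a bijection $d\mapsto d'$ from $\CD$ onto the corresponding set $\CD'$. Define $E(h,\phi)$ by
\[(E(h,\phi)u)_{d'}=\phi^+u_d.\]
This bijection extends $\phi$, and it transforms distances by $h$ because $h$ preserves joins. The formula is compatible with identities and composition.
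\end{proof}

\section{Finite V-distances are functorial, but cannot always have type $3$}

Let $\Sem$ be the category of semilattices and embeddings. Let $\VDist$ be the category whose objects are pairs $(S,X)$, with $X$ a separated and surjective $S$-valued V-space. A morphism $(h,f)\colon(S,X)\to(S',X')$ consists of an embedding $h\colon S\to S'$ and a map $f\colon X\to X'$ such that
\begin{equation} \label{morphism}
\de(fx,fy)=h\de(x,y)
\end{equation}
for all $x,y\in X$. Such a map $f$ is necessarily injective. Let $\Pi\colon\VDist\to\Sem$ be the first projection.

By induction on $|T|$, we define for every finite semilattice $T$ a finite set $N_T$ and a $T$-valued distance $\de_T$ on
\[W_T=\bigcup_{U\in\Fin(T)}N_U,\]
so that the poset $\Fin(T)$ satisfies \ref{G1} and \ref{G2}. The elements of $N_T$ are tagged with $T$, which keeps these sets pairwise disjoint.
\begin{itemize}
\item If $T=\{0\}$, then $N_T$ is a singleton.
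\item If $T\neq\{0\}$, let $P=\Fin(T)\setminus\{T\}$, and regard the distances $\de_U$ ($U\in P$) as $T$-valued. They satisfy \ref{G1} and \ref{G2} by the induction hypothesis. By Proposition \ref{gluing}, the finite set $Y_T=\bigcup_{U\in P}N_U$ has a unique $P$-free distance. Put
\[W_T=E(T,Y_T),\]
and let $N_T$ consist of its points outside $Y_T$, tagged with $T$. Then \ref{G1} and \ref{G2} hold at $T$ as well.
\end{itemize}
Each $W_T$ is thus a finite surjective $T$-valued V-space, of type $2$ if $T$ is distributive, and it contains $W_U$ as a subspace for every $U\in\Fin(T)$.

For an embedding $h$ and a subsemilattice $U$ of its domain, write $h|U$ for the induced isomorphism $U\to hU$.

\begin{lem} \label{transport}
One can assign to each isomorphism $h\colon T\to T'$ of finite semilattices a bijection $W_h\colon W_T\to W_{T'}$, preserving identities and composition, such that
\begin{enumerate}[label={\rm(\arabic*)}]
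\item \label{tr-1} $\de_{T'}(W_hx,W_hy)=h\de_T(x,y)$ for all $x,y\in W_T$;
\item \label{tr-2} $W_h$ maps $N_T$ onto $N_{T'}$, and extends $W_{h|U}$ for every $U\in\Fin(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|T|$. For $T=\{0\}$ there is only one map. Otherwise, the bijections $N_U\to N_{hU}$ given by $W_{h|U}$, for proper subsemilattices $U$ of $T$, combine into a bijection $\phi_h\colon Y_T\to Y_{T'}$. By \ref{tr-2}, $\phi_h$ agrees with $W_{h|U}$ on all of $W_U$. Consider the distance
\[(x,y)\mapsto h^{-1}\de_{T'}(\phi_hx,\phi_hy)\]
on $Y_T$. It extends each $\de_U$ by \ref{tr-1}. It is generated by the sets $W_U$, because $Y_{T'}$ is generated by the sets $W_{hU}$. By uniqueness of the free distance, it coincides with $\de_T$ on $Y_T$.

So $(h,\phi_h)$ is an isomorphism, and $W_h=E(h,\phi_h)$ satisfies \ref{tr-1} and \ref{tr-2}. The assignment $h\mapsto\phi_h$ preserves identities and composition by the induction hypothesis, and hence so does $h\mapsto W_h$ by Proposition \ref{canonical}.
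\end{proof}

We can now answer Question \ref{question}.

\begin{thm} \label{main}
There is a functor $\Phi\colon\Sem\to\VDist$, $S\mapsto(S,X_S)$, such that $\Pi\Phi$ is the identity functor and
\begin{enumerate}[label={\rm(\arabic*)}]
\item \label{main-finite} $X_S$ is finite whenever $S$ is finite;
\item \label{main-type} $X_S$ is of type $2$ whenever $S$ is distributive;
\item \label{main-union} if $S$ is a directed union of subsemilattices $S_i$, then $X_S$ is the union of the images of the spaces $X_{S_i}$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1: objects.} Let $W_S$ be the directed union of the spaces $W_T$, $T\in\Fin(S)$. For finite $S$ this is the finite space already defined. It is a surjective $S$-space, since each $W_T$ realizes every value in $T$.

Suppose that $x,y\in W_S$ and $\de(x,y)\leq a\vee b$. Choose $T\in\Fin(S)$ with $a,b\in T$ and $x,y\in W_T$. The sequence required by Definition \ref{V-def} exists in $W_T$, so $W_S$ is a V-space. If $S$ is distributive, then $T$ can be chosen distributive by Proposition \ref{directed-union}, and so $W_S$ is of type $2$.

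Let $X_S$ be the quotient of $W_S$ that identifies points at distance $0$. By the triangle inequality, the distance descends to $X_S$. The quotient is separated and inherits all the properties just listed. This gives \ref{main-finite} and \ref{main-type}.

{\bf Step 2: morphisms.} Let $h\colon S\to S'$ be an embedding. By Lemma \ref{transport}\ref{tr-2}, the maps
\[W_{h|T}\colon W_T\to W_{hT}\subseteq W_{S'}\qquad(T\in\Fin(S))\]
are compatible, and so they define a map $W_S\to W_{S'}$. Any two points lie in a common $W_T$, so this map satisfies \eqref{morphism} by Lemma \ref{transport}\ref{tr-1}. It therefore induces a map $X_h\colon X_S\to X_{S'}$. By Lemma \ref{transport}, $\Phi h=(h,X_h)$ preserves identities and composition.

Finally, if $S$ is a directed union of subsemilattices $S_i$, then every $T\in\Fin(S)$ lies in some $S_i$. This gives \ref{main-union}.
\end{proof}

In view of J\'onsson's theorem, one might expect that $X_S$ could be taken of type $3$ for all $S$. A counting argument rules this out.

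\begin{thm} \label{no-type-3}
There is a finite lattice $L$ that has no representation of type $3$ on a finite set. In particular, no finite set carries a surjective $L$-valued V-distance of type $3$.
\end{thm}

\begin{proof}
Let $K$ be the lattice of intervals of the chain $\{-3,\dots,3\}$, including the empty interval. Let $L$ consist of two copies of $K$ with their bottoms identified and their tops identified, all other elements of different copies being incomparable. Then $L$ is a lattice, and each copy of $K$ is a sublattice.

Suppose that $\theta\colon L\to\Eq(X)$ is a representation of type $3$ with $X$ finite. Passing to $X/\theta(0)$, we may assume that $\theta(0)$ is equality. Write $x\equiv_cy$ for $(x,y)\in\theta(c)$, and let $m(c)$ be the largest size of a $\theta(c)$-class.

{\bf Step 1.} If $p\leq a\vee b$ and $(p\vee a)\wedge b=(p\vee b)\wedge a=0$, then
\begin{equation} \label{square}
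m(p)^2\leq m(a\vee b).
\end{equation}
Let $C$ be a $\theta(p)$-class. For each $(x,y)\in C\times C$ choose $u,v,w\in X$ with
\[x\equiv_au\equiv_bv\equiv_aw\equiv_by.\]
The point $v$ lies in the $\theta(a\vee b)$-class containing $C$, so it is enough to show that $(x,y)\mapsto v$ is injective. Suppose that the points chosen for $(x',y')$ are $u',v,w'$. Then $u\equiv_bu'$ through $v$, and $u\equiv_{p\vee a}u'$ through $x$ and $x'$. Hence $u=u'$. It follows that $x\equiv_{p\wedge a}x'$, and since $p\wedge a\leq(p\vee b)\wedge a=0$, we get $x=x'$. In the same way, $w\equiv_aw'$ and $w\equiv_{p\vee b}w'$ give $w=w'$, and then $y\equiv_{p\wedge b}y'$ gives $y=y'$.

{\bf Step 2.} In $K$, let $p_i=\{-i,\dots,i\}$ for $0\leq i\leq3$. For $i<3$, the elements
\[p=p_i,\qquad a=\{-i-1\},\qquad b=\{i+1\}\]
satisfy the hypotheses of Step 1, and $a\vee b=p_{i+1}$. Since $p_3$ is the top element, three applications of \eqref{square} yield $m(p_0)^8\leq m(1)$ in either copy of $K$.

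Let $s,t\in L$ be the two copies of $p_0$, and put $M=\max\{m(s),m(t)\}$. Then $M\geq2$, because $\theta$ is injective. Since $s\vee t=1$, we have $\theta(1)=\theta(s)\circ\theta(t)\circ\theta(s)\circ\theta(t)$, and so $m(1)\leq M^4$. Altogether
\[M^8\leq m(1)\leq M^4,\]
which is impossible. The last assertion follows by \eqref{theta-def}.
\end{proof}

\begin{rem}
The answer to Question \ref{question} does not depend on Proposition \ref{PT}. For distributive semilattices, run the same construction using only the finite distributive subsemilattices, and take for $E(T,Y)$ the space $Y\times T$ of Proposition \ref{balls}. This is an adequate extension, on which isomorphisms act by $(y,a)\mapsto(\phi y,ha)$.

A point of $W_S$ is then given by a chain $\{0\}\subsetneq T_1\subsetneq\dots\subsetneq T_k$ ($k\geq0$) of finite distributive subsemilattices of $S$ and non-zero radii $a_i\in T_i$. If $|S|=n$, then $k<n$, and the chain is determined by recording, for each non-zero element, the first $T_i$ that contains it, if any. So there are at most $n^{n-1}$ chains, each with at most $n^{n-1}$ choices of radii. Hence this version of the functor satisfies $|X_S|\leq n^{2n-2}$.
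\end{rem}

\begin{rem}
Neither the type nor the restriction to embeddings in Question \ref{question} can be improved.
\begin{itemize}
\item A functor of type $1$ on finite distributive semilattices would, by Proposition \ref{directed-union} and passage to directed colimits, give a surjective V-distance of type $1$ for every distributive semilattice. This contradicts the result of \cite{Ruzicka2007} recalled in the introduction.
\item Suppose that the functor were defined on all $(\vee,0)$-homomorphisms, subject to \eqref{morphism}. The homomorphism $S\to\{0,1\}$ sending every non-zero element to $1$ would induce an injection $X_S\to X_{\{0,1\}}$. Since $|X_S|^2\geq|S|$, the set $X_{\{0,1\}}$ would be infinite.
\end{itemize}
\end{rem}

\begin{rem}
We do not decide whether every finite modular lattice has a finite representation of type $2$, nor whether some fixed type $n\geq4$ suffices for all finite lattices.
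\end{rem}

\end{document}
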